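\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[left=2.5cm,right=2.2cm,top=2.5cm,bottom=3.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\title[The Bloch--Ogus Theorem for coefficients of arbitrary order]{The Bloch--Ogus Theorem over DVR\\ for coefficients of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\Nis}{\mathrm{Nis}}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frac}{Frac}
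\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\HH}{H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We study the Cousin complex for the \'etale cohomology of a semi-local ring geometrically regular over a Dedekind domain, with finite locally constant coefficients whose order need not be invertible. We prove that the only obstruction to exactness is of Grunwald--Wang type. For $\ZZ/r$ this gives the Bloch--Ogus Theorem for every $r$ outside Wang's special case, in which there are counterexamples. For twisted coefficients we give necessary and sufficient conditions.
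\end{abstract}

\maketitle

\section{Introduction}

Gaidai-Turlov \cite{GT} proved the Bloch--Ogus theorem \cite{BO} for local rings geometrically regular over a discrete valuation ring $R$, with coefficients in a finite $\Gal(R)$-module (a finite locally constant sheaf on $\spec R$) of order prime to the residue characteristic. In this note we remove the restriction on the order.

Call a finite Galois module $M$ \emph{admissible} if there is an exact sequence
\[0\to P_1\to P_0\to M\to 0\]
in which $P_0$ is a permutation lattice and $P_1$ is a direct summand of a permutation lattice. For instance, a $p$-primary module is admissible if the Galois group acts through a finite group with cyclic Sylow $p$-subgroups (Lemma~\ref{admissible}). We write $\Lambda_p$ for the $p$-primary part of $\Lambda$.

\begin{theorem}\label{main}
Let $S$ be a regular semi-local domain, geometrically regular over a Dedekind domain $R$. Put $U=\spec S$, $F=\Frac S$ and $\eta=\spec F$. Let $\Lambda$ be any finite locally constant sheaf of abelian groups on $U_{\et}$, and let $N^n(S)$ be the kernel of the map $\HH^n_{\et}(U,\Lambda)\to \HH^n_{\et}(\eta,\Lambda)$ in the Cousin complex
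\begin{equation}\label{cousin}
0\to \HH^n_{\et}(U,\Lambda)\to \HH^n_{\et}(\eta,\Lambda)\to\bigoplus_{x\in U^{(1)}}\HH^{n+1}_x(U,\Lambda)\to\bigoplus_{x\in U^{(2)}}\HH^{n+2}_x(U,\Lambda)\to\dotsb
\end{equation}
\begin{enumerate}
\item The complex is exact at $\HH^n_{\et}(\eta,\Lambda)$ and at the terms indexed by $U^{(c)}$, $c\geqslant2$. Its homology at the term indexed by $U^{(1)}$ is $N^{n+1}(S)$.
\item We have $N^0(S)=N^1(S)=0$. Let $m\geqslant1$. Suppose that, for every $x\in U^{(1)}$ whose local ring has mixed characteristic $(0,p)$, the module $\Lambda_p(-m)$ is admissible over the henselization of $F$ at $x$. Then $N^{m+1}(S)=0$.
\item The complex is exact for all $n$ if the hypothesis of \textup{(2)} holds for all $m\geqslant 1$. It is also exact for all $n$, with no hypothesis on $\Lambda$, if $S$ is henselian local.
\end{enumerate}
\end{theorem}

The hypothesis of (2) is empty if the order of $\Lambda$ is invertible, so Theorem~\ref{main} contains the theorem of \cite{GT}. It also holds for $\Lambda=\ZZ/r$ whenever $8\nmid r$, whatever the residue characteristics and the ramification of $R$. The next theorem shows that it cannot be dropped, and that it is optimal in the basic cases.

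\begin{theorem}\label{sharp}
Let $R$ be a discrete valuation ring of mixed characteristic $(0,p)$ with residue field $k$, and let $K^h$ be the fraction field of its henselization. Let $\Lambda$ be a finite $\Gal(R)$-module, and let $p^s$ be the exponent of $\Lambda_p$. Consider the property
\begin{enumerate}
\item[(BO)] the complex \eqref{cousin} is exact for all $n$ and all regular local rings $S$ that are geometrically regular over some discrete valuation ring dominating $R$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item For $\Lambda=\ZZ/r$, \textup{(BO)} holds if and only if $K^h(\mu_{p^s})/K^h$ is cyclic.
\item If $p\nmid[K^h(\mu_{p^s}):K^h]$, for example if $s=1$ or $\mu_{p^s}\subset R$, then \textup{(BO)} holds if and only if $\Lambda_p$ is an admissible $\Gal(k)$-module.
\item For any $\Lambda$, we have $N^2(S)=0$ for all $S$ as in \textup{(BO)} if and only if $\Lambda_p(-1)$ is admissible over $K^h$.
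\end{enumerate}
If $K^h(\mu_{p^s})/K^h$ is unramified, the counterexamples can be chosen geometrically regular over $R$ itself.
\end{theorem}

The exception in (1) requires $p=2$ and $s\geqslant3$. It is the special case of Wang \cite{Wang}.

For the modules not covered by (1) and (2), we do not know whether admissibility of the higher twists is necessary. We do have a less explicit criterion that applies to all modules. Let $L$ be a field of characteristic zero, $\Lambda$ a $\Gal(L)$-module killed by $r$, and $m\geqslant1$. Let $D^m(L)\subset\HH^m(L,\Lambda)$ be the subgroup generated by the classes
\[\cores_{E/L}\bigl((u)\cup\beta\bigr),\qquad [E:L]<\infty,\quad u\in E^*,\quad\beta\in\HH^{m-1}(E,\Lambda(-1)),\]
where $(u)\in\HH^1(E,\mu_r)$ is the Kummer class.

\begin{theorem}\label{criterion}
Let $R$ and $\Lambda$ be as in Theorem~\ref{sharp}, and let $m\geqslant1$. The following are equivalent.
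\begin{enumerate}
\item $N^{m+1}(S)=0$ for every regular semi-local domain $S$ geometrically regular over $R$.
\item $\HH^m(L,\Lambda)=\HH^m_{\et}(O,\Lambda)+D^m(L)$ for every henselian discrete valuation ring $O$ geometrically regular over $R$, where $L=\Frac O$.
\end{enumerate}
Hence \eqref{cousin} is exact for all such $S$ and all $n$ if and only if \textup{(2)} holds for all $m\geqslant1$.
\end{theorem}

Finally, for these coefficients geometric regularity cannot be weakened to regularity.

\begin{proposition}\label{ramified}
For every odd prime $p$ there is a complete regular local ring of dimension two for which \eqref{cousin}, with $\Lambda=\ZZ/p$ and $n=2$, is not exact at $\HH^2_{\et}(\eta,\ZZ/p)$.
\end{proposition}

In equal characteristic, see \cite{CHK} for Gabber's theorem, \cite{PanEqui} for the passage to general regular rings, and \cite{PZ} for non-constant coefficients of invertible order. In mixed characteristic, coefficients of invertible order are treated in \cite{Geisser,SS,Lu1,PanMov,GT}. The analogue of Theorem~\ref{main}(1) for homotopy invariant theories on smooth schemes is stated by Panin \cite[\S4]{PanMov}; see also \cite{DKO}. Neither homotopy invariance nor Gysin isomorphisms are available for $p$-torsion coefficients. The closest earlier result is that of L\"uders \cite{Lu2}. He proves Nisnevich-local exactness for $p$-adic \'etale Tate twists, in particular for $\ZZ/p^s$, on smooth schemes over a henselian discrete valuation ring with perfect residue field. Bouis and Kundu \cite{BK} prove a Nisnevich-local injectivity theorem for a large class of theories without homotopy invariance. The obstruction in Theorem~\ref{sharp} is invisible Nisnevich-locally, by Theorem~\ref{main}(3).

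Our geometric argument adapts Quillen's trick \cite{Quillen,GL} and the duality argument of \cite{BO}. The treatment of the Grunwald--Wang problem for $\HH^1$ by lattices is due to Saltman \cite{Saltman} and to Colliot-Th\'el\`ene and Sansuc \cite{CTS}; see also \cite{HS}. Corestrictions of symbols were used for twisted coefficients by Kahn \cite{Kahn}, and $D^m$ appears in \cite{DC} as the group of $R$-trivial classes. Proposition~\ref{ramified} is related to Feld's counterexample \cite{Feld} for $K$-theory modulo $3$, which also uses the singularity created by adjoining a root of unity.

\section{Preliminaries}\label{preliminaries}

A homomorphism of Noetherian rings is \emph{geometrically regular} if it is flat with geometrically regular fibers. Fields count as Dedekind domains. Our statements are additive in $\Lambda$, so from now on $\Lambda$ is killed by a prime power $r=p^s$. In Sections~\ref{preliminaries}--\ref{general}, the prime $p$ need not be a residue characteristic. We abbreviate $\HH^n_{\et}(X,\Lambda)$ to $\HH^n(X)$, and likewise with supports.

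If $S$ contains a field, it is geometrically regular over its prime field. Otherwise $R$ has characteristic zero, and we may invert the elements of $R$ that become units in $S$. So we assume throughout that
\begin{equation}\label{base}
\text{$R$ is a field or a semi-local Dedekind domain of characteristic zero.}
\end{equation}

We use the following known results.
\begin{enumerate}
\item \textit{Continuity and excision}. \'Etale and Nisnevich cohomology commute with filtered limits of Noetherian schemes with affine transition maps \cite[VI.8.7, VII.5]{SGA4}. The group $\HH^n_x(X)$ depends only on the henselization of $X$ at $x$. A henselian local ring has the same cohomology as its residue field.
\item \textit{Proper supports}. For a separated morphism $f$ of finite type between Noetherian schemes, $Rf_!$ is defined on unbounded complexes of $\ZZ/r$-modules. It commutes with base change and satisfies $\mathcal K\otimes^LRf_!\mathcal B\cong Rf_!(f^*\mathcal K\otimes^L\mathcal B)$ \cite[More \'Etale Cohomology]{Stacks}.
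\item \textit{Cohomological dimension}. A field of characteristic $\ell>0$ has $\ell$-cohomological dimension at most $1$. So does a proper curve over an algebraically closed field of characteristic $\ell$ \cite[X.5]{SGA4}. The Nisnevich cohomological dimension of a Noetherian scheme is at most its dimension \cite{Nis}.
\item \textit{Norm residue theorem}. For a field $E$ of characteristic zero, $\HH^m(E,\mu_r^{\otimes m})$ is generated by the symbols $(u_1)\cup\dots\cup(u_m)$ \cite{Voe}.
\item \textit{Popescu's theorem}. A geometrically regular $R$-algebra is a filtered colimit of smooth $R$-algebras \cite{Popescu}.
\end{enumerate}

\begin{lemma}\label{henselian}
If $S$ is a henselian regular local ring, then $\HH^n(S)\to\HH^n(\Frac S)$ is injective.
\end{lemma}
\begin{proof}
This is well known. First let $S$ be a discrete valuation ring with fraction field $L$ and residue field $\kappa$. It suffices to split $\Gal(L)\to\Gal(\kappa)$. A compatible system of roots of a uniformizer splits the tame quotient. If $\operatorname{char}\kappa=\ell>0$, this splitting lifts, because wild inertia is a pro-$\ell$-group and $\operatorname{cd}_\ell\kappa\leqslant1$ \cite[I.3.4]{Serre}.

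In general, let $t$ be a regular parameter and let $O$ be the henselization of $S_{(t)}$. By induction on the dimension, the composite
\[\HH^n(S)\cong\HH^n(S/t)\to\HH^n(\Frac(S/t))\cong\HH^n(O)\to\HH^n(\Frac O)\]
is injective. It factors through $\HH^n(\Frac S)$.
\end{proof}

Put $C^{c,n}(X)=\bigoplus_{x\in X^{(c)}}\HH^{n+c}_x(X)$. Let $\HH^n_{\Phi^c}(X)$ be the colimit of the groups $\HH^n_Z(X)$ over the closed subsets $Z$ of codimension at least $c$. The complex $C^{\bullet,n}(X)$ is built from the exact sequences \cite[\S1]{CHK}
\[\dotsb\to\HH^{n+c}_{\Phi^{c+1}}(X)\xrightarrow{\operatorname{ext}}\HH^{n+c}_{\Phi^c}(X)\to C^{c,n}(X)\to\HH^{n+c+1}_{\Phi^{c+1}}(X)\to\dotsb\]
If the maps $\operatorname{ext}$ vanish on $U$ for all $c\geqslant1$, then
\[0\to\HH^{n+1}_{\Phi^1}(U)\to C^{1,n}(U)\to C^{2,n}(U)\to\dotsb\]
is exact. Together with the sequence for $c=0$, this gives Theorem~\ref{main}(1) for $U$.

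The paper is organized as follows. Section~\ref{dimOne} treats rings of dimension one, where the question is one of weak approximation. Section~\ref{geometric} proves the two lemmas below, using the presentation lemma of Appendix~\ref{appendix}. Section~\ref{general} passes to the limit by means of Nisnevich local cohomology. Section~\ref{necessity} contains the converse statements and the counterexamples.

\begin{lemma}\label{zeroMaps}
Let $U$ be the semi-localization of a smooth affine irreducible $R$-scheme at finitely many points. Then $\operatorname{ext}\colon\HH^n_{\Phi^{c+1}}(U)\to\HH^n_{\Phi^c}(U)$ is zero for $c\geqslant1$.
\end{lemma}

\begin{lemma}\label{injectivity}
Let $S$ be as in Theorem~\ref{main}, and let $S_0$ be its semi-localization at the generic points of the fibers of $U\to\spec R$. Then $\HH^n(S)\to\HH^n(S_0)$ is injective.
\end{lemma}

\section{The one-dimensional case}\label{dimOne}

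Let $O$ be a semi-local Dedekind domain whose fraction field $F$ has characteristic zero. For a closed point $v$, let $O_v$ be the henselization and $F_v=\Frac O_v$. By excision and Lemma~\ref{henselian}, $\HH^{m+1}_v(O)=\HH^m(F_v)/\HH^m(O_v)$. The localization sequence therefore gives
\begin{equation}\label{cokernel}
N^{m+1}(O)\cong\coker\Bigl(\HH^m(F)\to\bigoplus_v\HH^m(F_v)/\HH^m(O_v)\Bigr).
\end{equation}
In particular, $N^0(O)=N^1(O)=0$. The next lemma is a transfer argument in the spirit of \cite[Appendix B]{CHK}.

\begin{lemma}\label{approximation}
For $m\geqslant1$, the image of $\HH^m(F)\to\bigoplus_v\HH^m(F_v)$ contains $\bigoplus_vD^m(F_v)$.
\end{lemma}
\begin{proof}
Fix $v_0$ and a generator $\alpha=\cores_{L/F_{v_0}}((u)\cup\beta)$ of $D^m(F_{v_0})$. Since $L$ is algebraic over $F$, the class $\beta$ descends to a finite extension $E\subset L$ of $F$ with $EF_{v_0}=L$. For each $v$ we have $E\otimes_FF_v=\prod_{w\mid v}E_w$, and $L=E_{w_0}$ for some $w_0\mid v_0$. The subgroups $E_w^{*r}$ are open by Hensel's lemma. By weak approximation there is $u'\in E^*$ that lies in $uL^{*r}$ at $w_0$ and in $E_w^{*r}$ at all the other $w$. The image of $\cores_{E/F}((u')\cup\beta)$ at $v$ is $\sum_{w\mid v}\cores_{E_w/F_v}((u')\cup\beta)$. This is $\alpha$ for $v=v_0$ and zero otherwise.
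\end{proof}

\begin{lemma}\label{generation}
Let $L$ be a field of characteristic zero, and let $m\geqslant1$.
\begin{enumerate}
\item If $\Lambda(-m)$ is admissible over $L$, then $\HH^m(L)=D^m(L)$.
\item If $L=F_v$ and $p\in O_v^*$, then $\HH^m(L)=\HH^m(O_v)+D^m(L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use continuous cohomology \cite{Tate}. Tensoring a resolution of $\Lambda(-m)$ with $\ZZ_p(m)$ gives an exact sequence
\[0\to P_1\otimes\ZZ_p(m)\to P_0\otimes\ZZ_p(m)\to\Lambda\to0.\]
For a finite extension $E/L$, symbols lift to $\HH^m(E,\ZZ_p(m))$. By the norm residue theorem this group surjects onto $\HH^m(E,\mu_p^{\otimes m})$, so $\HH^{m+1}(E,\ZZ_p(m))$ is torsion-free. By Shapiro's lemma, $\HH^{m+1}(L,P_1\otimes\ZZ_p(m))$ is a direct summand of a finite sum of such groups, so it is torsion-free too. Hence $\HH^m(L,P_0\otimes\ZZ_p(m))\to\HH^m(L)$ is onto.

This map factors through $\HH^m(L,P_0\otimes\mu_r^{\otimes m})=\bigoplus_i\HH^m(E_i,\mu_r^{\otimes m})$, where the fields $E_i$ correspond to the orbits in a permutation basis of $P_0$. On the $i$-th summand it is $z\mapsto\cores_{E_i/L}(z\cup a_i)$ for some $a_i\in\HH^0(E_i,\Lambda(-m))$. Since $z$ is a sum of symbols, its image lies in $D^m(L)$.

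(2) For a uniformizer $\pi$ we have $\HH^m(L)=\HH^m(O_v)+(\pi)\cup\HH^{m-1}(O_v,\Lambda(-1))$; see \cite[Chapter II, Appendix]{Serre}.
\end{proof}

Combining \eqref{cokernel} with the two lemmas, we obtain the following.

\begin{corollary}\label{dedekind}
Let $m\geqslant1$. If $\Lambda(-m)$ is admissible over $F_v$ for every $v$ of residue characteristic $p$, then $N^{m+1}(O)=0$.
\end{corollary}

We now recall how to test admissibility, following \cite{CTS}. Let $G$ be a finite group. A $G$-lattice $Q$ is \emph{coflasque} if $\HH^1(H,Q)=0$ for all subgroups $H$, and \emph{invertible} if it is a direct summand of a permutation lattice. Invertible lattices are coflasque. By Shapiro's lemma, $\Ext^1_G(P,Q)=0$ if $P$ is invertible and $Q$ is coflasque. Every finitely generated $G$-module $M$ has a \emph{coflasque resolution}
\begin{equation}\label{resolution}
0\to Q\to P\to M\to0,
\end{equation}
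with $P$ a permutation lattice and $Q$ coflasque: choose $P$ so that $P^H\to M^H$ is onto for all $H$.

\begin{lemma}\label{admissible}
Let $M$ be a finite Galois module killed by $p^s$, on which the Galois group acts through a finite quotient $G$. Fix a resolution \eqref{resolution}.
\begin{enumerate}
\item $M$ is admissible if and only if $Q$ is invertible.
\item $M$ is admissible if and only if its restriction to a Sylow $p$-subgroup of $G$ is admissible. This holds if that subgroup is cyclic.
\item If $M$ is admissible and $M^*=\Hom(M,\QQ/\ZZ)$, then a class in $\HH^1(G,M^*)$ that vanishes on all cyclic subgroups is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) One implication is clear. Suppose $0\to P_1\to P_0\to M\to0$ is as in the definition; it is defined over a finite quotient $G'$ that surjects onto $G$. The lattice $Q$ is still coflasque over $G'$. The lattice $P\times_MP_0$ is an extension of $P_0$ by $Q$ and of $P$ by $P_1$, and both extensions split. So $Q$ is a summand of a permutation $G'$-lattice. Now take invariants under $\ker(G'\to G)$.

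(2) Let $e\in\Ext^1_G(Q,Q')$ be the class of a coflasque resolution $0\to Q'\to P'\to Q\to0$. Over any subgroup, $Q$ is invertible if and only if $e$ vanishes. Multiplication by $p^s$ on $Q$ factors through $P$, so $p^se=0$. Hence $e$ is detected on a Sylow $p$-subgroup. Over a cyclic group every coflasque lattice is invertible, by the theorem of Endo and Miyata \cite[Theorem 1.5]{EM}.

(3) Dualizing gives $0\to P^\vee\to Q^\vee\to M^*\to0$ with $Q^\vee$ invertible. So $\HH^1(G,M^*)$ embeds in $\HH^2(G,P^\vee)$. The latter is a sum of groups $\Hom(H,\QQ/\ZZ)$, whose elements are detected on cyclic subgroups.
\end{proof}

\begin{example}\label{nonAdmissible}
(a) Let a non-cyclic subgroup of $(\ZZ/2^s)^*$ act on $M=\ZZ/2^s$ by multiplication. Then $M$ is not admissible. Indeed, $s\geqslant3$, and we may restrict to the subgroup $G=\langle-1,\tau\rangle$ of order four, where $\tau=1+2^{s-1}$. Then $M^*\cong M$. Choose a homomorphism $c\colon G\to2^{s-1}M$ with $c(\tau)\neq0$. It is a coboundary on each cyclic subgroup, since $2^{s-1}M\subset(g-1)M$ for $g\neq1$. If $c(g)=(g-1)a$ for all $g$, then $g=-1$ shows that $a$ is even, and so $c(\tau)=0$. Thus the class of $c$ is non-zero, and Lemma~\ref{admissible}(3) applies.

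(b) For every $p$ there are non-admissible modules killed by $p$. For $G=(\ZZ/p)^2$, the product of the Bocksteins of all non-zero characters is a non-zero class in $\HH^*(G,\FF_p)$ that vanishes on every cyclic subgroup. Dimension shifting with free $\FF_p[G]$-modules moves it to degree one.
\end{example}

\section{The geometric case}\label{geometric}

We begin with relative curves. Let $B$ be the spectrum of a normal Noetherian semi-local domain, and let $B_p\subset B$ be the reduced closed subscheme on which $p$ vanishes. Let $f\colon C\to B$ be an affine morphism of finite type with fibers of dimension at most $1$. Let $\Delta\colon B\to C$ be a section along which $f$ is smooth of relative dimension $1$; we also write $\Delta$ for its image. Call a closed subset $Z\subset C$ \emph{small} if it is quasi-finite over $B$ and $Z\times_BB_p$ is finite over $B_p$.

On the small \'etale site of a scheme $X$, put $\cG_X=\Gm\otimes^L_{\ZZ}\ZZ/r$. This complex lives in degrees $-1$ and $0$, and it equals $\mu_r[1]$ where $p$ is invertible. Write $\cG=\cG_C$. The Cartier divisor $\Delta$ has a class in $\HH^1_\Delta(C,\Gm)$, which gives a morphism $\Delta_*\ZZ/r\to\cG[1]$. Applying $Rf_!$, we obtain
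\[\gamma\colon\ZZ/r\to Rf_!\cG[1].\]

\begin{lemma}\label{retraction}
The morphism $\gamma$ has a retraction.
\end{lemma}
\begin{proof}
The stalk of $R^if_!\cG$ at a geometric point $b$ is $\HH^i_c(C_b,\cG|_{C_b})$. It vanishes for $i>1$: if $p$ is invertible at $b$, then $\cG|_{C_b}=\mu_r[1]$; otherwise a compactification of $C_b$ has $p$-cohomological dimension at most $1$. So there is a truncation morphism $Rf_!\cG[1]\to R^1f_!\cG$.

Since $B$ is normal, the sheaf $\ZZ/r$ is the direct image of its restriction to the generic point. Let $b$ be the spectrum of an algebraic closure of the function field of $B$. It now suffices to find a Galois invariant homomorphism $\HH^1_c(C_b,\cG|_{C_b})\to\ZZ/r$ that sends the class of $\Delta$ to $1$. Let $D^\circ$ be the normalization of the unique irreducible component of $C_b$ through the smooth point $\Delta(b)$, and let $D$ be its smooth completion. Since $\Br D=0$, we have maps
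\[\HH^1_c(C_b,\cG|_{C_b})\to\HH^1_c(D^\circ,\cG_{D^\circ})\to\HH^1(D,\cG_D)=\Pic(D)/r\xrightarrow{\deg}\ZZ/r.\]
The composite is Galois invariant, and it sends the class of $\Delta$ to the degree of a point.
\end{proof}

The next lemma replaces homotopy invariance.

\begin{lemma}\label{vanishing}
Let $i\colon Z\to C$ be a small closed subset containing $\Delta$. Then the composite of $\gamma$ with $Rf_!\cG[1]\to Rf_!i_*i^*\cG[1]$ is zero.
\end{lemma}
\begin{proof}
\textit{Step 1}. Give $Z$ the reduced structure. By Zariski's Main Theorem there is an open immersion $u\colon Z\to\overline Z$ with $\overline Z$ finite over $B$. Let $y\colon Y\to\overline Z$ be the reduced complement, and put
\[A=\cO(C)\times_{\cO(Z)}\cO(\overline Z),\qquad C^+=\spec A.\]
Then $\overline Z$ is closed in $C^+$, and its preimage in $C$ is $Z$. If $a\in A$ vanishes on $Y$, then $\cO(\overline Z)_a=\cO(Z)_a$, and so $A_a=\cO(C)_a$. Hence $C=C^+-Y$. The section $\Delta$ is closed in $\overline Z$, so it is a Cartier divisor on $C^+$ disjoint from $Y$.

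Let $A_1$ and $A_2$ be the henselizations of $A$ along $\overline Z$ and along $Y$. There is a map $A_1\to A_2$. Both rings are semi-local, their maximal ideals being the closed points of $\overline Z$ and of $Y$. So $\Delta$ has an equation $g\in A_1$, and $g$ is a unit in $A_2$.

\textit{Step 2}. Let $\mathcal M$ be the restriction to $\overline Z$ of the \'etale sheaf $\Gm$ of $C^+$. Then $u^*\mathcal M=i^*\Gm$, and there is an exact sequence
\[0\to u_!u^*\mathcal M\to\mathcal M\to y_*y^*\mathcal M\to0.\]
Denote its boundary map by $\delta$. Units of $A_1$ give global sections of $\mathcal M$, and units of $A_2$ give global sections of $y^*\mathcal M$.

The composite in the lemma is an element of $\HH^1(\overline Z,u_!i^*\cG)$. It is the reduction modulo $r$ of the class of $\Delta$ in $\HH^1(\overline Z,u_!u^*\mathcal M)$. That class is represented by the torsor of generators of $\cO(\Delta)$ along $\overline Z$ that agree with the canonical section $1$ along $Y$. Writing generators as $ag^{-1}$, we identify it with the torsor of sections $a$ of $\mathcal M$ that lift $g|_Y$. So the class is $\pm\delta(g|_Y)$. It therefore suffices to find $w\in A_1^*$ such that $w/g$ is an $r$-th power in $A_2$.

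\textit{Step 3}. Since $Z$ is small, $Z\times_BB_p$ is open and closed in $\overline Z\times_BB_p$. So $\cO(\overline Z)/r^2$ has an idempotent equal to $1$ on $Z$ and to $0$ on $Y$. By the henselian property it lifts to an idempotent of $A_1/r^2$. By the Chinese remainder theorem we can lift this to $e\in A_1$ which takes the value $1$ at the closed points of $\overline Z$ lying in $Z$ and the value $0$ at those lying in $Y$. Then $e(1-e)\in r^2A_1$, and $1-e$ is a unit in $A_2$. Hence $e\in r^2A_2$.

Choose $h\in A_1$ equal to $1$ on $\Delta$ and vanishing on $Y$ and at the closed points of $\overline Z$ outside $\Delta$. Then $w=g+eh$ is non-zero at every closed point, so $w\in A_1^*$. In $A_2$ we have $w/g=1+r^2z$ with $z\in hA_2$. The polynomial
\[P(T)=\frac{(1+rT)^r-1}{r^2}\]
lies in $T+T^2\ZZ[T]$. So $P(T)-z$ has the simple root $0$ modulo the ideal of $Y$, and hence has a root $t\in A_2$. Then $w/g=(1+rt)^r$.
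\end{proof}

\begin{corollary}\label{curve}
Let $Z\subset C$ be small, let $T\subset B$ be a closed subset containing $f(Z)$, and let $\mathcal F$ be a sheaf of $\ZZ/r$-modules on $B_{\et}$. Then $\Delta^*\colon\HH^n_Z(C,f^*\mathcal F)\to\HH^n_T(B,\mathcal F)$ is zero.
\end{corollary}
\begin{proof}
Let $i$ be the inclusion of $Z$, put $\mathcal K=Rf_*i_*Ri^!f^*\mathcal F$, and let $\theta$ be the composite of the adjunction morphisms
\[f^*\mathcal K\to i_*Ri^!f^*\mathcal F\to f^*\mathcal F.\]
The complex $\mathcal K$ is supported on $T$, so $\HH^n_T(B,\mathcal K)=\HH^n_Z(C,f^*\mathcal F)$. The map in question is induced by $\Delta^*\theta\colon\mathcal K\to\mathcal F$. We show that $\Delta^*\theta=0$.

By the projection formula, $\theta$ induces morphisms
\[\theta_{\mathcal B}\colon\mathcal K\otimes^LRf_!\mathcal B\to\mathcal F\otimes^LRf_!\mathcal B,\]
natural in $\mathcal B\in D(C_{\et},\ZZ/r)$. For $\mathcal B=\Delta_*\ZZ/r$ we get $\Delta^*\theta$. Hence
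\[(\operatorname{id}_{\mathcal F}\otimes\gamma)\circ\Delta^*\theta=\theta_{\cG[1]}\circ(\operatorname{id}_{\mathcal K}\otimes\gamma).\]
Let $j$ be the inclusion of the complement of the small set $Z\cup\Delta$. By Lemma~\ref{vanishing}, $\gamma$ factors through $Rf_!\mathcal B\to Rf_!\cG[1]$ with $\mathcal B=j_!j^*\cG[1]$. For this $\mathcal B$ we have $\theta_{\mathcal B}=0$, because $j^*\theta=0$. By naturality, the right-hand side above vanishes. By Lemma~\ref{retraction}, $\operatorname{id}_{\mathcal F}\otimes\gamma$ is a split monomorphism. So $\Delta^*\theta=0$.
\end{proof}

\begin{theorem}\label{effacement}
Let $X$ be a smooth affine irreducible $R$-scheme, and let $\Lambda$ be a finite locally constant sheaf of $\ZZ/r$-modules on $X$. Let $U$ be the semi-localization of $X$ at a finite set $\underline x$. Let $c\geqslant0$, and let $Z\subset X$ be a closed subset of codimension at least $c+1$ containing no generic point of a fiber of $X\to\spec R$. Then there is a closed subset $T\subset U$ of codimension at least $c$, containing $Z\cap U$, such that $\HH^n_Z(X)\to\HH^n_T(U)$ is zero for all $n$.
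\end{theorem}
\begin{proof}
Let $d$ be the relative dimension. If $d=0$, then $Z$ is empty, so assume $d\geqslant1$. By prime avoidance there is $t\in\cO(X)$ that vanishes on $Z$ but at no generic point of a fiber. Let $\varphi\colon X\to\Aff^{d-1}_R$ be given by Lemma~\ref{presentation}, and put $T=U\cap\varphi^{-1}(\overline{\varphi(Z)})$. A point $z\in X$ over $v\in\spec R$ has codimension $\codim v+d-\operatorname{trdeg}_{k(v)}k(z)$. The same formula on $\Aff^{d-1}_R$ shows that $\codim\varphi(z)\geqslant\codim z-1$. Since $\varphi$ is flat on $U$, the set $T$ has codimension at least $c$.

Remove from $X$ two closed subsets: the locus where the fibers of $\varphi$ have dimension at least $2$, and the locus in $V(t)$ where $\varphi|_{V(t)}$ is not quasi-finite. The remaining open set $X^\circ$ contains $\underline x$. By Krull's principal ideal theorem it also contains the closed fibers of $V(t)$. Put
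\[C_0=X^\circ\times_{\Aff^{d-1}_R}U.\]
Let $q\colon C_0\to X$ and $f\colon C_0\to U$ be the projections, and let $\Delta$ be the diagonal section. Then $f$ is smooth of relative dimension $1$ along $\Delta$, and $Z_0=q^{-1}(Z)$ is quasi-finite over $U$. By \eqref{base}, $U_p$ lies over closed points of $\spec R$. So $Z_0\times_UU_p$ is finite over $U_p$.

The scheme $C_0$ is quasi-affine, and its closed subschemes $\Delta$ and $Z_0\times_UU_p$ are semi-local. So they lie in a common affine open subscheme $C_1$. Let $C\to C_1$ be the finite \'etale scheme of isomorphisms $q^*\Lambda\cong f^*\Lambda$. The identity of $\Lambda|_U$ lifts $\Delta$ to $C$, and the preimage $Z_C$ of $Z$ in $C$ is small. The map in the theorem factors as
\[\HH^n_Z(X,\Lambda)\xrightarrow{q^*}\HH^n_{Z_C}(C,q^*\Lambda)\cong\HH^n_{Z_C}(C,f^*\Lambda)\xrightarrow{\Delta^*}\HH^n_T(U,\Lambda).\]
The last arrow is zero by Corollary~\ref{curve}.
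\end{proof}

\begin{proof}[Proof of Lemma~\ref{zeroMaps}]
After shrinking the smooth model $X$ of $U$, we may assume that $\Lambda$ is defined on $X$ and that a given class comes from $\HH^n_Z(X)$ with $\codim Z\geqslant c+1\geqslant2$. Generic points of fibers have codimension at most $1$, so Theorem~\ref{effacement} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{injectivity}]
Let $a$ lie in the kernel. It vanishes on $S[1/t]$ for some $t\in S$ that is non-zero at all generic points of fibers. By Popescu's theorem, $\Lambda$, $a$ and $t$ descend along a morphism $U\to X$, where $X$ is smooth, affine and irreducible, and $a$ vanishes on $X-V(t)$. Let $\underline x$ be the image of the set of closed points of $U$.

Suppose that $t$ vanishes on an irreducible component of a closed fiber $X_v$. The component is open in $X_v$, so its preimage is open in $U_v$. The preimage contains no generic point of $U_v$, so it is empty. Shrinking $X$ around $\underline x$, we remove all such components. Now $a$ comes from $\HH^n_{V(t)}(X)$. By Theorem~\ref{effacement} with $c=0$, it vanishes on the semi-localization of $X$ at $\underline x$, through which $U\to X$ factors.
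\end{proof}

\section{The general case}\label{general}

The transition maps in Popescu's theorem need not preserve codimension. Panin's way around this \cite{PanEqui}, which is followed in \cite{GT}, uses Gysin isomorphisms. We use instead a depth property, which passes to the limit directly.

For a Noetherian scheme $X$ of finite dimension, let $\varepsilon\colon X_{\et}\to X_{\Nis}$ be the change of topology, and put $\cH^n=R^n\varepsilon_*\Lambda$. Cohomology with coefficients in $\cH^n$ is taken in the Nisnevich topology. On a filtered limit of schemes with affine transition maps, $\cH^n$ is the colimit of the pullbacks of the corresponding sheaves, by continuity of \'etale cohomology. So $\HH^i(X,\cH^n)$ commutes with such limits. The same holds with supports in a closed set defined at a finite stage.

\begin{lemma}\label{smoothDepth}
Let $X$ be smooth over $R$, and let $Z\subset X$ be closed. Then $\HH^i_Z(X,\cH^n)=0$ for $i<\codim Z$.
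\end{lemma}
\begin{proof}
Let $W$ be the henselization of an \'etale $X$-scheme at a point. It is a limit of local schemes $W_\alpha$ as in Lemma~\ref{zeroMaps}, and the maps $W\to W_\alpha$ preserve the codimension of points. Thus $\HH^n_{\Phi^c}(W)=\varinjlim\HH^n_{\Phi^c}(W_\alpha)$, and the maps $\operatorname{ext}$ vanish on $W$ for $c\geqslant1$. They vanish for $c=0$ by Lemma~\ref{henselian}. So $X'\mapsto C^{\bullet,n}(X')$ is a resolution of $\cH^n$ on $X_{\Nis}$.

By excision, its term of degree $c$ is a sum, over $x\in X^{(c)}$, of direct images of Nisnevich sheaves on $\spec k(x)$. Fields have no higher Nisnevich cohomology, so these terms are acyclic on $X$ and on $X-Z$. Hence $\HH^*_Z(X,\cH^n)$ is computed by the kernel of the surjection $C^{\bullet,n}(X)\to C^{\bullet,n}(X-Z)$. This kernel is zero in degrees below $\codim Z$.
\end{proof}

\begin{lemma}\label{depth}
Let $U$ be as in Theorem~\ref{main}, and let $x\in U^{(c)}$. Then $\HH^i_x(U,\cH^n)=0$ for $i\neq c$.
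\end{lemma}
\begin{proof}
We may assume that $U=\spec S$ is local with closed point $x$. For $i>c$ the group vanishes because $\dim U=c$ and $\dim(U-x)\leqslant c-1$.

Let $t_1,\dots,t_c$ be a regular system of parameters. By Popescu's theorem, $S$ is a filtered colimit of local rings $S_\alpha$ of smooth $R$-schemes along local homomorphisms. We may assume that $\Lambda$ and the $t_j$ descend to all $S_\alpha$. The $t_j$ are linearly independent in $\mathfrak m_\alpha/\mathfrak m_\alpha^2$, since a non-trivial relation would give one in $\mathfrak m/\mathfrak m^2$. So their vanishing locus $Z_\alpha\subset\spec S_\alpha$ has codimension $c$. By Lemma~\ref{smoothDepth} and continuity, for $i<c$ we get
\[\HH^i_x(U,\cH^n)=\varinjlim\HH^i_{Z_\alpha}(\spec S_\alpha,\cH^n)=0.\qedhere\]
\end{proof}

\begin{corollary}\label{comparison}
For $U$ as in Theorem~\ref{main}, the $i$-th cohomology of $C^{\bullet,n}(U)$ is $\HH^i(U,\cH^n)$. For $i=0$ the isomorphism is given by restriction to $\eta$.
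\end{corollary}
\begin{proof}
By Lemma~\ref{depth} and the hypercohomology spectral sequence, both morphisms
\[R\varepsilon_*\Lambda\leftarrow\tau_{\leqslant n}R\varepsilon_*\Lambda\to\cH^n[-n]\]
induce isomorphisms on $\HH^{n+c}_x$ for every $x\in U^{(c)}$. So they identify $C^{\bullet,n}(U)$ with a row of the coniveau spectral sequence of $\cH^n$. By the same lemma, all other rows of that spectral sequence vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) By Popescu's theorem, $U$ is a filtered limit of semi-local schemes $U_\alpha$ as in Lemma~\ref{zeroMaps}, and we may assume that $\Lambda$ descends to them. By that lemma and Corollary~\ref{comparison}, $\HH^i(U_\alpha,\cH^n)=0$ for $i\geqslant2$. Hence $\HH^i(U,\cH^n)=0$ for $i\geqslant2$, and \eqref{cousin} is exact in codimension at least $2$. The Leray spectral sequence of $\varepsilon$ reduces to exact sequences
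\[0\to\HH^1(U,\cH^{n-1})\to\HH^n(U)\to\HH^0(U,\cH^n)\to0.\]
By Corollary~\ref{comparison}, the last group is the kernel of $\HH^n(\eta)\to C^{1,n}(U)$. So \eqref{cousin} is exact at $\HH^n(\eta)$, and $N^n(S)\cong\HH^1(U,\cH^{n-1})$ is the first cohomology of $C^{\bullet,n-1}(U)$.

(2) By Lemma~\ref{injectivity}, $N^n(S)$ embeds in $N^n(S_0)$. If $R$ is a field, then $S_0=F$. Otherwise $S_0$ is a semi-local Dedekind domain of characteristic zero whose non-zero primes lie in $U^{(1)}$. We conclude by \eqref{cokernel} and Corollary~\ref{dedekind}.

(3) Combine (1) with (2) or with Lemma~\ref{henselian}.
\end{proof}

\section{Necessity of the conditions}\label{necessity}

In this section $R$ is a discrete valuation ring of mixed characteristic $(0,p)$, with fraction field $K$ and residue field $k$. By Theorem~\ref{main} and Lemma~\ref{generation}(2), the prime-to-$p$ part of $\Lambda$ plays no role in Theorems~\ref{sharp} and~\ref{criterion}. So we still assume that $\Lambda$ has exponent $r=p^s$.

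\begin{proposition}\label{counterexample}
If $\Lambda(-1)$ is not admissible over $K^h$, there is a discrete valuation ring $S$ dominating $R$ with $N^2(S)\neq0$. If $K^h(\mu_r)/K^h$ is unramified, $S$ can be chosen geometrically regular over $R$.
\end{proposition}
\begin{proof}
We may replace $R$ by its henselization. Let $K'/K$ be the splitting field of $\Lambda$ and $\mu_r$. Denote its Galois group by $G$, its valuation ring by $R'$, and its residue field by $k'$.

\textit{Step 1}. We reduce to the case where $K'/K$ is unramified. This step is not needed if $K(\mu_r)/K$ is unramified. Let $A$ be the localization of the polynomial ring $R'[t_g:g\in G]$ at the prime generated by a uniformizer of $R'$. The group $G$ acts on $A$, through its action on $R'$ and by permuting the variables, and it acts faithfully on the residue field. So $A^G$ is a discrete valuation ring dominating $R$, and the extension $\Frac A=K'\cdot\Frac(A^G)$ of $\Frac(A^G)$ has decomposition group $G$ and trivial inertia group. Replace $R$ by the henselization of $A^G$. This changes neither $G$ nor the $G$-module $\Lambda(-1)$.

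\textit{Step 2}. Choose a coflasque resolution $0\to Q\to P\to\Lambda(-1)\to0$ over $G$. By Lemma~\ref{admissible}, $Q$ is not invertible. Let $T$ be the $R$-torus with cocharacter lattice $Q$. Over $K$ there is an exact sequence
\[0\to\Lambda\to T_K\to P\otimes\Gm\to0.\]
By Hilbert's Theorem 90, $\HH^1(L,\Lambda)\to\HH^1(L,T)$ is onto for every field $L\supset K$. The image of $\Lambda$ lies in $Q\otimes\mu_r(R')\subset T(R')$. So the embedding extends to a homomorphism $\Lambda\to T$ over $R$. This homomorphism is trivial on the closed fiber, because $\mu_r(k')=1$.

\textit{Step 3}. Choose a coflasque resolution $0\to J\to P'\to Q^\vee\to0$. Adding trivial summands to $J$ and $P'$, we may assume that $J$ has rank $d\geqslant3$. The resolution does not split, so
\[\HH^1(G,Q\otimes J)=\Ext^1_G(Q^\vee,J)\neq0.\]
Let $Y$ be the $k$-torus with character lattice $J$. Put $\kappa=k(Y)$ and $\kappa'=k'(Y)$. The sequence $0\to J\to\kappa'^*/k'^*\to\Div(Y_{k'})\to0$ splits, since $J$ is coflasque and $\Div(Y_{k'})$ is a direct sum of permutation lattices. So the inclusion $J\subset\kappa'^*$ has a $G$-equivariant retraction $\rho$ that is trivial on $k'^*$.

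\textit{Step 4}. The field $\kappa$ is the function field of a geometrically integral hypersurface in $\Proj^{d+1}_k$. The lifts of its equation to $R$ are Zariski dense among the forms of the same degree over $K$. Choose a lift whose generic fiber $X$ is smooth. Let $S$ be the local ring of the lifted hypersurface at the generic point of its closed fiber. It is a discrete valuation ring, essentially smooth over $R$, with residue field $\kappa$ and fraction field $F=K(X)$.

Put $F'=K'(X)$. By the Grothendieck--Lefschetz theorem \cite[XII.3.7]{SGA2}, $\Pic(X_{K'})$ is freely generated by a hyperplane section, which we may take to be defined over $K$. So $F'^*/K'^*$ is a direct summand of the $G$-module $\Div(X_{K'})$. Since $Q$ is coflasque, $\HH^1(G,Q\otimes F'^*/K'^*)=0$. Hence $\HH^1(K,T)\to\HH^1(F,T)$ is onto.

\textit{Step 5}. Let $O$ be the henselization of $S$, let $L=\Frac O$, and put $O'=O\otimes_RR'$. For a uniformizer $\pi$ of $R$ we have $(\Frac O')^*=O'^*\times\pi^{\ZZ}$. As $\HH^1(G,Q)=0$, this gives $\HH^1(L,T)=\HH^1(O,T)$, which equals $\HH^1(\kappa,T)$ because $T$ is smooth and $O$ is henselian. In the same way $\HH^1(K,T)=\HH^1(k,T)$. Consider the surjection
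\[\HH^1(L,\Lambda)\to\HH^1(L,T)=\HH^1(\kappa,T)=\HH^1(G,Q\otimes\kappa'^*)\xrightarrow{\rho}\HH^1(G,Q\otimes J).\]
It kills $\HH^1(O,\Lambda)$ by Step 2. It kills the image of $\HH^1(F,\Lambda)$ by Step 4, since $\rho$ is trivial on $k'^*$. By \eqref{cokernel}, $N^2(S)$ surjects onto the non-zero group $\HH^1(G,Q\otimes J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $S$ be as in (BO), and let $x\in U^{(1)}$ have residue characteristic $p$. The henselization of $F$ at $x$ contains $K^h$, and admissibility is preserved by field extension. So Theorem~\ref{main} and Proposition~\ref{counterexample} give (3) and the last assertion. They also show that (BO) holds if all $\Lambda(-m)$ are admissible over $K^h$, and fails if $\Lambda(-1)$ is not.

In case (1), if $K^h(\mu_r)/K^h$ is cyclic, all twists are admissible by Lemma~\ref{admissible}(2). If it is not cyclic, then $p=2$, and $\Lambda(-1)$ is not admissible by Example~\ref{nonAdmissible}(a).

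In case (2), let $G$ be the Galois group of the splitting field of $\Lambda$ and $\mu_r$ over $K^h$. A Sylow $p$-subgroup of $G$ acts trivially on $\mu_r$. By Lemma~\ref{admissible}(2), each twist $\Lambda(-m)$ is admissible if and only if $\Lambda$ is.
\end{proof}

\begin{example}
Exactness already fails for $S=R=\ZZ_{(2)}[\sqrt3]$ and $\Lambda=\ZZ/8$. The number $16$ is an eighth power at every place of $\QQ(\sqrt3)$ except the place $v$ above $2$, where it is not. By local duality, $\chi\mapsto\operatorname{inv}_v(\chi\cup(16))$ is a non-zero homomorphism on $\HH^1(F_v,\ZZ/8)$. It kills global characters by the reciprocity law, and unramified characters because $v(16)=8$. So $N^2(S)\neq0$ by \eqref{cokernel}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{criterion}]
The henselizations of $S_0$ are geometrically regular over $R$. So (2) implies (1) by Lemma~\ref{injectivity}, \eqref{cokernel} and Lemma~\ref{approximation}. The last assertion follows from the equivalence and Theorem~\ref{main}.

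Assume (1). Let $O$ and $L$ be as in (2), let $\pi$ be a uniformizer of $O$, and let $\alpha\in\HH^m(L)$. The scheme
\[X=\spec O[t,t']/(t(t-1)-\pi t')\]
is smooth over $O$. Its generic fiber is $\Aff^1_L$, and its closed fiber consists of two disjoint affine lines, with generic points $v_0$ and $v_1$. Apply (1) and \eqref{cokernel} to the semi-local ring of $X$ at these two points. We obtain $\xi\in\HH^m(L(t))$ such that $\xi-\alpha$ has zero image in $\HH^{m+1}_{v_0}(X)$ and $\xi$ has zero image in $\HH^{m+1}_{v_1}(X)$. So $\xi-\alpha$ extends to an open neighborhood $W_0$ of $v_0$, and $\xi$ extends to an open neighborhood $W_1$ of $v_1$. By the residue sequence for $L(t)$ \cite[Chapter II, Appendix]{Serre}, we can write
\[\xi=\xi_0+\sum_\theta\cores_{L(\theta)(t)/L(t)}\bigl((t-\theta)\cup\beta_\theta\bigr),\]
where $\xi_0\in\HH^m(L)$, the sum runs over finitely many closed points $\theta$ of $\Aff^1_L$, and $\beta_\theta\in\HH^{m-1}(L(\theta),\Lambda(-1))$. All these identities hold on some dense open subscheme $V\subset\Aff^1_L$ that avoids the points $\theta$.

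Suppose that the residue field of $O$ is infinite. By Hensel's lemma each $W_i$ has infinitely many $O$-points. Choose one whose generic point $a_i$ lies in $V$. Then $\xi(a_0)-\alpha$ and $\xi(a_1)$ lie in $\HH^m(O)$, while $\xi(a_0)-\xi(a_1)\in D^m(L)$. Hence $\alpha\in\HH^m(O)+D^m(L)$.

If the residue field is finite, such points exist over an unramified extension $O'/O$ of large degree prime to $p$. So $\alpha$ restricts to an element of $\HH^m(O')+D^m(\Frac O')$, and we conclude by taking corestrictions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ramified}]
Let $W=\ZZ_p[\theta]$ be the unramified extension of $\ZZ_p$ of degree $2p$, and let $g(x,y)=N_{W/\ZZ_p}(x-\theta y)$. The ring
\[S=\ZZ_p[[x,y]]/\bigl(p+(xy)^{p-1}+g(x,y)\bigr)\]
is regular of dimension two, with maximal ideal $(x,y)$, and $\HH^2(S,\ZZ/p)=\HH^2(\FF_p,\ZZ/p)=0$. So it suffices to find a non-zero class in $\HH^2(F,\ZZ/p)$ that is unramified at every prime of height one.

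Let $z^{p-1}=-p$, so that $\QQ_p(z)=\QQ_p(\mu_p)$. For $c\in\mu_{p-1}(\ZZ_p)$, the automorphism $z\mapsto cz$ acts on $\mu_p$ through $c$ modulo $p$. Let $E=F\otimes_{\QQ_p}\QQ_p(z)$ and $u=z-xy$. Then
\begin{equation}\label{norm}
\prod_c(cz-xy)=(xy)^{p-1}+p=-g,
\end{equation}
so $u\in E^*$. Choose a non-zero $\chi\in\HH^1_{\et}(\ZZ_p,\ZZ/p)$; it is split by $W$. Choose a generator $\omega$ of $\HH^0(\QQ_p(z),\ZZ/p(-1))$, and put
\[\alpha=\cores_{E/F}\bigl(\chi\cup(u)\cup\omega\bigr)\in\HH^2(F,\ZZ/p).\]

Let $v$ be a prime of height one. If $g\in v$, then $y\notin v$, and $x/y$ is a root of $g(T,1)$ in $k(v)$. So $\chi$, and with it $\alpha$, vanishes over the henselization $F_v$. If $pg\notin v$, then $u$ is a unit in a finite \'etale algebra over the local ring at $v$, so $\alpha$ is unramified at $v$. Finally, let $p\in v$ and $g\notin v$, and let $w$ be a place of $E$ over $v$. Then $u$ is a unit at $w$ with residue $-xy$. So the cyclic algebra $(\chi,u)$ extends to the valuation ring of the henselization $E_w$, and its reduction is $(\chi,-xy)$. In $\Br k(w)$ we have $(p-1)(\chi,-xy)=(\chi,-g)=0$, since $-1$ is a $p$-th power and $g$ is a norm from $k(w)\otimes W$. By Hensel's lemma, $(\chi,u)$ splits over $E_w$. So $\alpha$ vanishes over $F_v$.

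It remains to see that $\alpha\neq0$. Let $L$ be the henselization of $F$ for the $(x,y)$-adic valuation $\ord$. Its residue field is $\FF_p(y/x)$, and $\ord(xy)=2$, $\ord(g)=2p$. Since $-p=(xy)^{p-1}+g$, Hensel's lemma gives $z\in L$ with $\ord(z-xy)>2$. Then $\ord(cz-xy)=2$ for $c\neq1$, and $\ord(z-xy)=4$ by \eqref{norm}. Therefore
\[\alpha_L=\sum_cc^{-1}\,\chi\cup(cz-xy)\cup\omega=\chi\cup(b)\cup\omega\]
for some $b\in L^*$ with $\ord(b)\equiv2+2\sum_cc^{-1}\equiv2\pmod p$. The character $\chi$ defines an unramified field extension of $L$ of degree $p$, and $b$ is not a norm from it. Hence $\alpha_L\neq0$.
\end{proof}

\appendix

\section{Quillen's lemma over a Dedekind domain}\label{appendix}

\begin{lemma}\label{presentation}
Let $R$ be a field or a semi-local Dedekind domain, and let $X$ be a smooth affine $R$-scheme of pure relative dimension $d\geqslant1$. Let $\underline x\subset X$ be a finite set, and let $t\in\cO(X)$ be non-zero at the generic points of all fibers. Then there is an $R$-morphism $\varphi\colon X\to\Aff^{d-1}_R$ such that
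\begin{enumerate}
\item $\varphi$ is smooth of relative dimension $1$ at the points of $\underline x$;
\item $\varphi|_{V(t)}$ is quasi-finite at the points of $\underline x\cap V(t)$;
\item $V(t)_v\to\Aff^{d-1}_{k(v)}$ is finite for every closed point $v\in\spec R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Over an arbitrary field this is \cite[\S7, Lemma 5.12]{Quillen}. So assume that $R$ is not a field, and let $K=\Frac R$. Apply the field case to each closed fiber, and lift the resulting morphisms simultaneously to $\varphi_0\colon X\to\Aff^{d-1}_R$. Apply it also to the generic fiber; after scaling, the resulting morphism extends to $\psi\colon X\to\Aff^{d-1}_R$.

For $\lambda$ in the Jacobson radical of $R$, put $\varphi=\varphi_0+\lambda\psi$. It satisfies (3), and hence (2) at points of the closed fibers. It satisfies (1) at these points by the fiberwise criterion for smoothness. Now let $x\in\underline x\cap X_K$, and consider
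\[X_K\times\Aff^1_K\to\Aff^{d-1}_K\times\Aff^1_K,\qquad(a,\mu)\mapsto(\psi(a)+\mu\varphi_0(a),\mu).\]
This morphism is smooth at $(x,0)$. If $x\in V(t)$, its restriction to $V(t)_K\times\Aff^1_K$ is quasi-finite there. Both conditions are open, so they hold at $(x,\mu)$ for all but finitely many $\mu\in K$. The Jacobson radical is infinite, so we can choose $\lambda\neq0$ such that they hold at $(x,\lambda^{-1})$ for all $x\in\underline x\cap X_K$. Since $\varphi_K=\lambda(\psi+\lambda^{-1}\varphi_0)$, conditions (1) and (2) then hold on the generic fiber as well.
\end{proof}

\end{document}
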